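\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bJ}{\boldsymbol J}
\newcommand{\bb}{\boldsymbol b}
\newcommand{\be}{\boldsymbol e}
\newcommand{\bh}{\boldsymbol h}
\newcommand{\bv}{\boldsymbol v}
\newcommand{\bx}{\boldsymbol\xi}

\title{A Short Solution of the Gardner Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Gardner's formula for the fraction of spherical
couplings that store $p$ random $\pm1$ patterns, first established by
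Shcherbina and Tirozzi. It covers every margin $k\ge0$ and every limit
$\alpha$ of $p/N$. The constraints are never smoothed, and only one order
parameter appears. Beyond elementary probability, we use only the
Pr\'ekopa--Leindler inequality and Talagrand's concentration inequality for
convex functions.
\end{abstract}

\section{Introduction}

A network of Ising spins with the update rule
$s_i\mapsto\operatorname{sign}\sum_{j\ne i}J_{ij}s_j$ stores a pattern if the
pattern is a fixed point of this rule. For stability one also asks that the
local fields have the right sign with a margin $k\ge0$. Gardner \cite{G}
proposed to measure the set of couplings that store $p$ given random patterns.
The conditions on different rows of $\{J_{ij}\}$ decouple, which leads to the
following problem. Let $\bx^1,\bx^2,\dots$ be independent and uniform on
$\{-1,1\}^N$, let $\omega_N$ be the uniform probability measure on the sphere
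$|\bJ|^2=N$, and put
\begin{equation}\label{Theta}
\Theta_{N,p}(k)=\int\omega_N(d\bJ)\prod_{\mu=1}^p
\theta\big(N^{-1/2}\bx^\mu\cdot\bJ-k\big),
\end{equation}
where $\theta$ is the indicator of $[0,\infty)$. Gardner's replica calculation
predicts that, as $N\to\infty$ and $p/N\to\alpha$, the quantity
$N^{-1}\log\Theta_{N,p}(k)$ tends to
\begin{equation}\label{F}
\F(\alpha)=\inf_{0\le q<1}\left[\alpha\,\E\log
H\Big(\frac{k+u\sqrt q}{\sqrt{1-q}}\Big)+\frac{q}{2(1-q)}
+\frac12\log(1-q)\right].
\end{equation}
Throughout, $u$ is a standard Gaussian variable and $H(x)=\Prob\{u\ge x\}$.
The infimum is finite exactly when
$\alpha<\alpha_c\equiv(\E(u+k)_+^2)^{-1}$.

Shcherbina and Tirozzi \cite{ST} proved this prediction. They replace $\theta$
by a smooth function and the sphere by a Gaussian weight with a random external
field. Cavity computations in both a spin and a pattern then give a system of
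equations for two order parameters. After solving it they remove the smoothing,
which they describe as the hardest step. Talagrand \cite[Chapters 3 and 8]{Tal}
reworked the proof, again passing through a smooth model. Chen and El Alaoui
\cite{CE}, who recently adapted his method to data containing a signal, remark
that all known proofs are technically involved.

Other methods address neighbouring questions. Gaussian comparison gives a short
derivation of the threshold $\alpha_c$, though not of the volume \cite{Sto}.
For Gaussian patterns, the free energy of the smooth model is obtained by
interpolation in \cite{CCM}, where the hard-constraint problem is not treated.
Variational formulas that need no convexity have also been found; see
\cite{OAI} for bounded continuous potentials, and the introduction of \cite{CM}
for an account of further results of this kind.

\smallskip

We treat (\ref{Theta}) directly, in three steps, which are Theorems
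\ref{thm:1}, \ref{thm:2} and \ref{thm:3}. For $k\ge0$ the quantity
$\Theta_{N,p}(k)$ is exactly the Gaussian measure of a convex cone. In the first
step we translate this cone by a unit vector and find that its barycentre is
nearly a linear combination of the patterns. The coefficients are the pressures
on the faces of the cone. This deterministic relation takes the place of the
cavity computation in a spin.

In the second step we compute each pressure by deleting one pattern, and we
multiply the relation by two test vectors. The coordinatewise cube of the
barycentre shows that the barycentre is delocalised, so that the central limit
theorem applies to $\pm1$ patterns. The barycentre itself gives Gardner's
equation for the overlap. In the third step we add the patterns one at a time
and sum the increments of $\log\Theta$.

There is thus no smoothing to remove, no auxiliary field, no Legendre transform
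back to the sphere, and no comparison with Gaussian patterns. Self-averaging
needs no separate proof.

\smallskip

Several ingredients come from earlier work. The cavity method for this model
goes back to M\'ezard \cite{Mez}, and Theorem \ref{thm:1} is a geometric
relative of his mean-field equations. From \cite{ST} we take the use of
convexity to control fluctuations, the summation over patterns, the observation
that a lower bound on the volume keeps the overlap away from $1$, the idea of
estimating the cost of one constraint through a Laplace transform, and the
monotonicity behind Lemma \ref{lem:3}. Lemma \ref{lem:1} is Maurey's argument
\cite{Mau}, which serves the same purpose in \cite{Tal}. What we believe to be
new is the translation argument on the cone and its use with the two test
vectors. No result of \cite{ST} or \cite{Tal} is assumed.

Section 2 states the three theorems and Section 3 proves them. The three lemmas
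are stated in Section 3, where they are needed, and proved in Section 4.

\section{Main Results}

Fix $k\ge0$ and let $N\ge36$. Let $\gamma$ be the standard Gaussian measure on
$\R^N$. By a \emph{cone} we mean a closed convex cone with vertex $0$. The
function
\[
\phi_{\bx}(\bJ)=N^{-1/2}\big(\bx\cdot\bJ-k|\bJ|\big)
\]
is concave and positively homogeneous. Hence
\[
C_n=\{\bJ:\ \phi_{\bx^\mu}(\bJ)\ge0\text{ for all }\mu\le n\}
\]
is a cone, and $\Theta_{N,n}(k)=\gamma(C_n)$.

For a cone $C$ put $f=N^{-1}\log\gamma(C)$. If $\gamma(C)>0$, write
$\la\cdot\ra$ for the average with respect to $\gamma$ conditioned on $C$, and
set
\begin{equation}\label{defs}
\bb=N^{-1/2}\la\bJ\ra,\qquad q=|\bb|^2,\qquad\sigma=\sqrt{1-q},\qquad
\dot{\bJ}=\bJ-\la\bJ\ra .
\end{equation}
Conditioning on a cone does not change the law of $|\bJ|$. Therefore
\begin{equation}\label{radial}
\la|\bJ|^2\ra=N,\qquad\la|\dot{\bJ}|^2\ra=N\sigma^2,\qquad
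\big\la(|\bJ|-\sqrt N)^2\big\ra\le N^{-1}\big\la(|\bJ|^2-N)^2\big\ra=2 .
\end{equation}

The first statement involves no randomness.

\begin{theorem}\label{thm:1}
Let $\bx^1,\dots,\bx^n$ be sign vectors with $\gamma(C_n)>0$, and let
\[
S(y)=\log\gamma\{\bJ:\ \phi_{\bx^\mu}(\bJ)\ge y_\mu\text{ for all }\mu\le n\},
\qquad y\in\R^n .
\]
There are numbers $\lambda_1,\dots,\lambda_n\ge0$ such that
\begin{equation}\label{super}
S(y)\le S(0)-\sum_\mu\lambda_\mu y_\mu\qquad\text{for all }y,
\end{equation}
and the vector $\bb$ of the cone $C_n$ satisfies
\begin{equation}\label{balance}
\Big|\bb-\frac1N\sum_\mu\lambda_\mu(\bx^\mu-k\bb)\Big|
\le\frac1{\sqrt N}\Big(5+\frac{13k}N\sum_\mu\lambda_\mu\Big).
\end{equation}
\end{theorem}

Now let the patterns be random. Put $A=-H'/H$ and, for $0\le q<1$,
\begin{equation}\label{scalar}
w(q)=\frac{k+u\sqrt q}{\sqrt{1-q}},\qquad
\Psi(q)=\E\log H(w(q)),\qquad B(q)=(1-q)\,\E A(w(q))^2 .
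\end{equation}
The critical point equation in (\ref{F}) turns out to be $q=\alpha B(q)$. The
next theorem says that the overlap solves it as long as the volume is at least
$e^{-O(N)}$.

\begin{theorem}\label{thm:2}
Fix $\beta,M>0$, and let $f,\bb,q$ refer to $C_n$. As $N\to\infty$, uniformly
in $0\le n\le\beta N$,
\begin{equation}\label{t2}
\E\Big\{(f+M)_+\|\bb\|_4^4\Big\}\to0,\qquad
\E\Big\{(f+M)_+\Big(q-\frac nNB(q)\Big)^2\Big\}\to0 .
\end{equation}
\end{theorem}

Here $\|\bb\|_4^4=\sum_ib_i^4$. A product containing a cutoff, such as
$(f+M)_+$ or an indicator, is taken to be zero when the cutoff vanishes.

Since $\Theta_{N,p}(k)$ can vanish, we follow \cite{ST} and write
$\log_{(MN)}X=\log\max\{X,e^{-MN}\}$.

\begin{theorem}\label{thm:3}
Let $k,\alpha\ge0$, $N\to\infty$ and $p/N\to\alpha$. Then
$N^{-1}\log\Theta_{N,p}(k)\to\F(\alpha)$ in probability. For $\alpha<\alpha_c$
the infimum in (\ref{F}) is finite and attained, and for $\alpha\ge\alpha_c$ it
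is $-\infty$. Moreover, for every $M>0$,
\begin{equation}\label{t3}
\E\Big(N^{-1}\log_{(MN)}\Theta_{N,p}(k)-\max\{\F(\alpha),-M\}\Big)^2\to0 .
\end{equation}
\end{theorem}

\begin{remark}
This contains the main theorem of \cite{ST} (Theorem 3 there). The truncated
free energy is self-averaging for every $\alpha$. Its mean tends to
$\F(\alpha)$ if $\alpha<\alpha_c$ and $M$ is large. If $\alpha\ge\alpha_c$, its
mean tends to $-\infty$ when $N\to\infty$ and then $M\to\infty$.
\end{remark}

\section{Proof of the Main Results}

The letter $K$ denotes constants that depend only on $k,M,\beta$ and may change
from line to line. We use the following classical result (see
\cite[Chapter 2]{Led}).

\medskip\noindent
\textbf{Pr\'ekopa--Leindler inequality.}
\emph{Let $0<s<1$, and let $g_0,g_1,g\ge0$ be integrable on $\R^N$ with
$g((1-s)x+sy)\ge g_0(x)^{1-s}g_1(y)^s$ for all $x,y$. Then
$\int g\ge(\int g_0)^{1-s}(\int g_1)^s$.}

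\medskip
It controls all fluctuations under $\la\cdot\ra$.

\begin{lemma}\label{lem:1}
Let $\la\cdot\ra$ be the average with respect to a probability density
$e^{-V(\bJ)-|\bJ|^2/2}$, where $V:\R^N\to(-\infty,\infty]$ is convex. If $g$ is
$1$-Lipschitz, then $\la e^{t(g-\la g\ra)}\ra\le e^{t^2}$ for all real $t$. In
particular, $g$ has variance at most $2$ and fourth central moment at most an
absolute constant.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:1}]
The sets $\{\phi_{\bx^\mu}=0\}$ have measure zero, so all the $\phi_{\bx^\mu}$
are positive at some point. Taking large multiples of this point shows that $S$
is finite everywhere. Since the $\phi_{\bx^\mu}$ are concave and the Gaussian
density is log-concave, the Pr\'ekopa--Leindler inequality shows that $S$ is
concave. Let $-\lambda$ be a supergradient of $S$ at $0$. Then (\ref{super})
holds, and $\lambda_\mu\ge0$ because $S$ is nonincreasing in each variable.

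Fix a unit vector $\be$ and let
\[
\Omega=\big\{\bJ\in C_n:\ |\be\cdot\dot{\bJ}|\le3,\
\big||\bJ|-\sqrt N\big|\le3\big\}.
\]
By Chebyshev's inequality, Lemma \ref{lem:1} and (\ref{radial}), we have
$\gamma(\Omega)\ge\frac59\gamma(C_n)$. Hence
\begin{equation}\label{shift}
\log\gamma(\Omega+\be)=\log\int_\Omega e^{-\be\cdot\bJ-1/2}\,d\gamma
\ge S(0)-\sqrt N\,\be\cdot\bb-5 .
\end{equation}
For $\bJ\in\Omega$ we have $|\bJ|\ge\sqrt N/2$ and
\[
|\bJ+\be|-|\bJ|\le\frac{\be\cdot\bJ+1/2}{|\bJ|}
\le\frac{\sqrt N\,\be\cdot\bb+7/2}{|\bJ|}\le\be\cdot\bb+\frac{13}{\sqrt N}.
\]
Thus on $\Omega+\be$
\[
\phi_{\bx^\mu}\ge y_\mu\equiv N^{-1/2}\,\be\cdot(\bx^\mu-k\bb)-13k/N ,
\]
and the left side of (\ref{shift}) is at most $S(y)$. By (\ref{super}),
$\sum_\mu\lambda_\mu y_\mu\le\sqrt N\,\be\cdot\bb+5$. Dividing by $\sqrt N$ and
optimising over $\be$ gives (\ref{balance}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
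We need to know the effect of one random constraint on a fixed cone.

\begin{lemma}\label{lem:2}
Given $M>0$, there are $\e_N\to0$ such that the following holds for all large
$N$ and all cones $C$ with $f\ge-M$.

\emph{(i)} $\sigma\ge e^{-M}$.

\emph{(ii)} There is a set of sign vectors $\bx$, called \emph{regular for $C$},
of probability at least $1-N^{-2}$, with the following properties. The cone
$\hat C=C\cap\{\phi_{\bx}\ge0\}$ has positive measure, and its parameters
$\hat f,\hat{\bb}$ satisfy
\begin{equation}\label{stable}
|\hat f-f|+|\hat{\bb}-\bb|\le\e_N .
\end{equation}
Put $a=\bx\cdot\bb$, $w=(k-a)/\sigma$ and $T(y)=\la\theta(\phi_{\bx}-y)\ra$.
Then each of the differences
\begin{equation}\label{three}
N(\hat f-f)-\log H(w),\qquad
\bx\cdot\hat{\bb}-a-\sigma A(w),\qquad\lambda-A(w)/\sigma
\end{equation}
is at most $\e_N(1+|a|^3)$ in absolute value. In the last one, $\lambda$ is any
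number with $T(y)\le T(0)e^{-\lambda y}$ for all $y$.
\end{lemma}

We also need some facts about the functions in (\ref{scalar}).

\begin{lemma}\label{lem:3}
\emph{(i)} $A$ is increasing, $x_+<A(x)\le x_++1$, and
$|\log H(x)|\le K(1+x^2)$.

\emph{(ii)} For $\sigma=\sqrt{1-q}$ and $w=(k-a)/\sigma$, let
\[
g_*(a,q)=\frac{A(w)}\sigma\big(a+\sigma A(w)-kq\big).
\]
Then $\E g_*(u\sqrt q,q)=B(q)$.

\emph{(iii)} The map $q\mapsto q/B(q)$ is an increasing homeomorphism of
$[0,1)$ onto $[0,\alpha_c)$. Let $q_*$ be its inverse. For $\alpha<\alpha_c$
the infimum in (\ref{F}) is attained at $q_*(\alpha)$, and
$\F(\alpha)=\int_0^\alpha\Psi(q_*(s))\,ds$.

\emph{(iv)} $\F(\alpha)\to-\infty$ as $\alpha\uparrow\alpha_c$, and
$\F(\alpha)=-\infty$ for $\alpha\ge\alpha_c$.
\end{lemma}

The central limit theorem will be used in the following form. Let $g(a,q)$ be
continuous on $\R\times[0,1-e^{-2M}]$ with $|g|\le K(1+a^2)$. For deterministic
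$\bb$ with $q=|\bb|^2\le1-e^{-2M}$,
\begin{equation}\label{clt}
\E g(\bx\cdot\bb,q)-\E g(u\sqrt q,q)\ \text{ is bounded, and tends to $0$ as }
\|\bb\|_4\to0,
\end{equation}
uniformly in $N$ and $\bb$. Indeed, along any sequence with $\|\bb\|_4\to0$ and
$q\to q_0$ we have $\prod_i\cos(tb_i)\to e^{-q_0t^2/2}$, and
$\E(\bx\cdot\bb)^4\le3$ gives uniform integrability.

\smallskip\noindent
\emph{Deleting a pattern.} Put $W=(f+M)_+$. Let $C^{(\mu)}$ be the cone defined
by all the constraints of $C_n$ except the $\mu$-th, and let
$W_\mu,\bb_\mu,q_\mu,\sigma_\mu$ be its parameters. They are independent of
$\bx^\mu$, and $0\le W\le W_\mu\le M$. When $W_\mu>0$, set
\[
a_\mu=\bx^\mu\cdot\bb_\mu,\qquad
\tilde\lambda_\mu=\sigma_\mu^{-1}A\big((k-a_\mu)/\sigma_\mu\big).
\]
Then $0\le\tilde\lambda_\mu\le K(1+|a_\mu|)$. Given the other patterns, $a_\mu$
is a weighted sum of independent signs with variance at most $1$, so each of its
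moments is bounded.

Let $G$ be the event that $\bx^\mu$ is regular for $C^{(\mu)}$ for every $\mu$
with $W_\mu>0$. Then $\Prob(G)\ge1-\beta/N$. On $G\cap\{W_\mu>0\}$ apply Lemma
\ref{lem:2} with $C=C^{(\mu)}$ and $\hat C=C_n$. Restricting (\ref{super}) to
the $\mu$-th axis shows that $\lambda_\mu$ is an admissible value of $\lambda$.
Therefore
\begin{equation}\label{replace}
\begin{gathered}
|W-W_\mu|+|\bb-\bb_\mu|\le\e_N,\\
|\lambda_\mu-\tilde\lambda_\mu|
+|\bx^\mu\cdot\bb-a_\mu-\sigma_\mu^2\tilde\lambda_\mu|
\le2\e_N(1+|a_\mu|^3).
\end{gathered}
\end{equation}
In particular $\E\{1_GW\lambda_\mu\}\le K$. Take the scalar product of the
vector in (\ref{balance}) with $1_GW\bv$, where $\bv$ is any random vector with
$|\bv|\le K$ on $\{W>0\}$. We obtain
\begin{equation}\label{test}
\E\{W\,\bv\cdot\bb\}=\frac1N\sum_{\mu=1}^n
\E\big\{1_GW\lambda_\mu\,\bv\cdot(\bx^\mu-k\bb)\big\}+o(1).
\end{equation}
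Below we replace each factor on the right by its approximation from
(\ref{replace}) and then drop $1_G$. By the moment bounds on $a_\mu$ and the
Cauchy--Schwarz inequality, both operations change the expectation by $o(1)$,
uniformly in $\mu$ and $n$.

\smallskip\noindent
\emph{The first test vector.} Take $\bv=\bb^3\equiv(b_i^3)_{i\le N}$. Then
$\bv\cdot\bb=\|\bb\|_4^4\ge0$ and $|\bx^\mu\cdot\bv|\le1$. Since
$|x^3-y^3|\le\frac32|x-y|(x^2+y^2)$, we also have
$|\bx^\mu\cdot(\bb^3-\bb_\mu^3)|\le3|\bb-\bb_\mu|$. Discarding the nonpositive
term containing $k$ in (\ref{test}), we get
\[
\E\{W\|\bb\|_4^4\}\le\frac1N\sum_{\mu=1}^n\sum_{i=1}^N
\E\big\{W_\mu\tilde\lambda_\mu\,\xi_i^\mu b_{\mu,i}^3\big\}+o(1).
\]
With all other signs fixed, $\tilde\lambda_\mu$ is a decreasing function of
$\xi_i^\mu b_{\mu,i}$, because $A$ is increasing. Averaging over $\xi_i^\mu$
shows that every summand is nonpositive. This proves the first limit in
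(\ref{t2}).

\smallskip\noindent
\emph{The second test vector.} Put $D(q)=q-\frac nNB(q)$ and take
$\bv=D(q)\bb$. By Lemma \ref{lem:2}(i) and (\ref{replace}), all the values of
$q$ and $q_\mu$ that occur lie in a fixed compact subset of $[0,1)$. There $B$
and $D$ are bounded and uniformly continuous, uniformly in $n$. Hence
\begin{align*}
\E\{WD(q)\,q\}
&=\frac1N\sum_{\mu=1}^n\E\big\{W_\mu D(q_\mu)\,g_*(a_\mu,q_\mu)\big\}+o(1)\\
&=\frac1N\sum_{\mu=1}^n\E\big\{W_\mu D(q_\mu)B(q_\mu)\big\}+o(1)
=\frac nN\,\E\{WD(q)B(q)\}+o(1).
\end{align*}
The first equality is (\ref{test}) with (\ref{replace}). For the second we
average over $\bx^\mu$, using (\ref{clt}) and Lemma \ref{lem:3}(ii). This is
allowed because $\E\{W_\mu\|\bb_\mu\|_4^4\}\to0$, by the first limit in
(\ref{t2}) for $n-1$ patterns. The third uses the first line of (\ref{replace})
and $\Prob(G)\to1$. Subtracting the last expression from the first gives
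$\E\{WD(q)^2\}\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
The assertions about the infimum are in Lemma \ref{lem:3}. Since the truncated
variables are bounded, (\ref{t3}) follows from convergence in probability. It
remains to prove the latter. In this proof $f_n,\bb_n,q_n,\sigma_n$ denote the
parameters of $C_n$, so that $0=f_0\ge f_1\ge\cdots$.

Suppose first that $\alpha<\alpha_c$. Fix $\beta\in(\alpha,\alpha_c)$ and take
$N$ so large that $p\le\beta N$. Put $M=1-\F(\beta)$, and let $I_n$ be the
indicator of $\{f_n\ge-M\}$, so that $I_n\le(f_n+M+1)_+$. The function
$(s,q)\mapsto q-sB(q)$ is continuous on the compact set
$[0,\beta]\times[0,1-e^{-2M}]$ and vanishes only when $q=q_*(s)$. Theorem
\ref{thm:2} therefore gives
\begin{equation}\label{qconv}
I_n\|\bb_n\|_4\to0,\qquad I_n\big(q_n-q_*(n/N)\big)\to0
\end{equation}
in probability, uniformly in $n\le\beta N$. Let
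\[
a_n=\bx^{n+1}\cdot\bb_n,\qquad
X_n=I_n\Big[\log H\Big(\frac{k-a_n}{\sigma_n}\Big)-\Psi(q_*(n/N))\Big].
\]
Then $\E X_n^2\le K$. By (\ref{clt}) and (\ref{qconv}), the conditional means
$\bar X_n=\E\{X_n\mid\bx^1,\dots,\bx^n\}$ tend to $0$ in $L^1$, uniformly in
$n$. The variables $X_n-\bar X_n$ are orthogonal. Hence
$N^{-1}\sum_{n<p}X_n\to0$ in $L^1$.

Let $\tau$ be the first $n<p$ with $I_n=0$, and let $\tau=p$ if there is none.
With probability at least $1-\beta/N$, the pattern $\bx^{n+1}$ is regular for
$C_n$ for every $n<\tau$. On this event, summing the first estimate in
(\ref{three}) gives
\[
\Big|f_\tau-\frac1N\sum_{n<\tau}\Psi(q_*(n/N))\Big|
\le\Big|\frac1N\sum_{n<p}X_n\Big|+\frac{\e_N}N\sum_{n<p}I_n(1+|a_n|^3).
\]
The right side tends to $0$ in $L^1$. The sum on the left is a Riemann sum for
the integral in Lemma \ref{lem:3}(iii). Thus $f_\tau-\F(\tau/N)\to0$ in
probability. But $\tau<p$ implies $f_\tau<\F(\beta)-1\le\F(\tau/N)-1$. So
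$\Prob\{\tau=p\}\to1$, and $f_p\to\F(\alpha)$ in probability.

If $\alpha\ge\alpha_c$, then $f_p\le f_{\lfloor sN\rfloor}$ for each
$s<\alpha_c$ and all large $N$. The right side tends to $\F(s)$ in probability,
and $\F(s)\to-\infty$ as $s\uparrow\alpha_c$. Hence $f_p\to-\infty$ in
probability.
\end{proof}

\section{Auxiliary Results}

\begin{proof}[Proof of Lemma \ref{lem:1}]
The density $\rho$ satisfies
$\sqrt{\rho(x)\rho(y)}\le e^{-|x-y|^2/8}\rho(\frac{x+y}2)$. Also
$\frac t2(g(x)-g(y))\le\frac18|x-y|^2+\frac12t^2$. We may therefore apply the
Pr\'ekopa--Leindler inequality with $s=\frac12$ to the functions $e^{tg}\rho$,
$e^{-tg}\rho$ and $e^{t^2/2}\rho$. It gives
$\la e^{tg}\ra\la e^{-tg}\ra\le e^{t^2}$, and
$\la e^{-tg}\ra\ge e^{-t\la g\ra}$ by Jensen's inequality. The moment bounds
follow by letting $t\to0$ and by taking $t=\pm1$.
\end{proof}

For Lemma \ref{lem:2} we need the following result (\cite{Tal95}; see
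\cite[Corollary 4.10]{Led}).

\medskip\noindent
\textbf{Talagrand's inequality.}
\emph{Let $g$ be convex and $\ell$-Lipschitz on $[-1,1]^N$, let $\bx$ be uniform
on $\{-1,1\}^N$, and let $m$ be a median of $g(\bx)$. Then
$\Prob\{|g(\bx)-m|\ge r\}\le4e^{-r^2/(16\ell^2)}$ for all $r>0$.}

\begin{proof}[Proof of Lemma \ref{lem:2}]
(i) Let $\rho$ be the density of $\gamma$ conditioned on $C$, and let $\rho_1$
be the Gaussian density with mean $\la\bJ\ra$ and covariance $\sigma^2I$. By
Jensen's inequality and (\ref{radial}),
$0\ge\la\log(\rho_1/\rho)\ra=N(f-\log\sigma)$.

\smallskip\noindent
(ii) \emph{The Laplace transform.} Let
$L(\bh)=\log\la e^{\bh\cdot\dot{\bJ}}\ra$. Its Hessian is the covariance matrix
of a measure covered by Lemma \ref{lem:1}, and so lies between $0$ and $2I$.
Thus $L$ is convex, $|\nabla L(\bh)|\le2|\bh|$ and $0\le L(\bh)\le|\bh|^2$. Put
\[
Y=N^{-1/2}\bx\cdot\dot{\bJ},\qquad
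\Lambda(t)=\log\la e^{tY}\ra=L(t\bx/\sqrt N).
\]
Fix $t$ with $|t|\le\log^2N$. Averaging over $\bx$ gives
$\E e^{\Lambda(t)}=\la\prod_i\cosh(t\dot J_i/\sqrt N)\ra$. By Jensen's
inequality, $\log\cosh x\ge x^2/2-x^4/12$ and $\la\dot J_i^4\ra\le K$, this is
at least $\exp\{\sigma^2t^2/2-Kt^4/N\}$. For an upper bound, put
$d=N^{-1/2}\la|\dot{\bJ}|\ra\le\sigma$. Then $\cosh x\le e^{x^2/2}$ and Lemma
\ref{lem:1} give
\[
\E e^{\Lambda(t)}\le\E_u\big\la e^{tu|\dot{\bJ}|/\sqrt N}\big\ra
\le\E_ue^{tud+t^2u^2/N}
=\Big(1-\frac{2t^2}N\Big)^{-1/2}\exp\frac{t^2d^2}{2-4t^2/N}.
\]
Consequently $|\log\E e^{\Lambda(t)}-\sigma^2t^2/2|\le K(1+t^4)/N$.

As a function of $\bx\in[-1,1]^N$, $\Lambda(t)$ is convex and $\ell$-Lipschitz
with $\ell=2N^{-1/2}\log^4N$. Integrating Talagrand's inequality shows that its
median $m$ satisfies
\[
|\log\E e^{\Lambda(t)}-m|\le\log\E e^{|\Lambda(t)-m|}\le K\ell .
\]
A second application gives, for large $N$,
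\[
\Prob\big\{|\Lambda(t)-\sigma^2t^2/2|>\tfrac12N^{-1/4}\big\}\le e^{-N^{1/3}}.
\]
Call $\bx$ \emph{regular} if
\begin{equation}\label{regular}
|a|\le\log N\qquad\text{and}\qquad
\sup_{|t|\le\log^2N}|\Lambda(t)-\sigma^2t^2/2|\le N^{-1/4}.
\end{equation}
The first condition fails with probability at most $2e^{-(\log N)^2/2}$, by
Hoeffding's inequality. For the second, take a union bound over
$t\in N^{-1}\mathbb Z$ and use $|\Lambda'(t)|\le2|t|$. It follows that $\bx$ is
regular with probability at least $1-N^{-2}$. From now on $\bx$ is regular.

\smallskip\noindent
\emph{Rough bounds.} Take $t=2e^{2M}(3+2k+|a|)$, so that $1\le t\le K\log N$.
By (i) and (\ref{regular}), $\Lambda(t)-\log2\ge t(1+2k+|a|)$. The
Paley--Zygmund inequality for $e^{tY}$ then gives
\[
\big\la\theta(Y-1-2k-|a|)\big\ra\ge\tfrac14e^{2\Lambda(t)-\Lambda(2t)}
\ge\tfrac14e^{-4t^2}.
\]
Now $\phi_{\bx}=Y+a-k|\bJ|/\sqrt N$, and
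$\la\theta(|\bJ|-2\sqrt N)\ra\le e^{-N/4}$ by Lemma \ref{lem:1}. Hence, for
large $N$,
\[
T(0)\ge T(1)\ge\tfrac14e^{-4t^2}-e^{-N/4}\ge e^{-K(1+a^2)}.
\]
In particular $\gamma(\hat C)>0$, and both
\[
N(f-\hat f)=-\log T(0)\qquad\text{and}\qquad
\lambda\in\Big[\log\frac{T(-1)}{T(0)},\ \log\frac{T(0)}{T(1)}\Big]
\]
lie between $0$ and $K(1+a^2)$. For $\bh=\frac12\sqrt N(\hat{\bb}-\bb)$,
Jensen's inequality on $\hat C$ gives
$e^{|\bh|^2}\ge e^{L(\bh)}\ge T(0)e^{2|\bh|^2}$. Therefore
\[
|\bx\cdot\hat{\bb}-a|^2\le N|\hat{\bb}-\bb|^2\le-4\log T(0)\le K(1+a^2).
\]
Since $|a|\le\log N$, these bounds prove (\ref{stable}). With Lemma
\ref{lem:3}(i), they also bound the three differences (\ref{three}) by
$K(1+a^2)$.

\smallskip\noindent
\emph{The limit.} Suppose that the assertion about (\ref{three}) is false. Then,
along some sequence of dimensions $N\to\infty$, cones and regular vectors, one
of the differences exceeds $\delta(1+|a|^3)$ in absolute value, with $\delta>0$
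fixed. By the rough bounds, $a$ stays bounded. Passing to a subsequence, we may
assume that $a,\sigma,w$ converge to limits $a_0,\sigma_0,w_0$, with
$\sigma_0>0$.

By (\ref{regular}), the Laplace transform of $Y$ under $\la\cdot\ra$ converges
to that of $\sigma_0u$. By (\ref{radial}), $|\bJ|/\sqrt N\to1$ in probability.
So $(Y,\phi_{\bx})$ converges in law to $(\sigma_0u,\sigma_0(u-w_0))$. As
$\la Y^2\ra\le2$, it follows that
\[
T(y)\to H(w_0+y/\sigma_0)\ \text{ for every }y,\qquad
\bx\cdot\hat{\bb}-a=\frac{\la Y\theta(\phi_{\bx})\ra}{T(0)}\to\sigma_0A(w_0).
\]
Thus the first two differences tend to $0$. Finally, for $y>0$,
\[
\frac1y\log\frac{T(-y)}{T(0)}\le\lambda\le\frac1y\log\frac{T(0)}{T(y)}.
\]
Letting $N\to\infty$ and then $y\to0$ gives $\lambda\to A(w_0)/\sigma_0$. So the
third difference tends to $0$ as well, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:3}]
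(i) We have $A(x)=\E\{u\mid u\ge x\}>x_+$. Direct calculation gives
\[
A'=A(A-x)>0,\qquad1-A'(x)=\operatorname{Var}\{u\mid u\ge x\}>0 .
\]
Since $A(0)<1$, this yields $A(x)\le x_++1$. Integrating gives the bound on
$\log H$.

\smallskip\noindent
(ii) Here write $w=w(q)$ and $A=A(w)$. Gaussian integration by parts gives
$\sigma\E\{uA\}=\sqrt q\,\E\{A^2-wA\}$. Since
$u+k\sqrt q=\sigma^2u+\sigma\sqrt q\,w$, we obtain
\begin{equation}\label{ibp}
\E\{(u+k\sqrt q)A\}=\sigma\sqrt q\,\E A^2 .
\end{equation}
By the symmetry of $u$,
\[
\E g_*(u\sqrt q,q)=\E g_*(-u\sqrt q,q)
=\E A^2-\frac{\sqrt q}\sigma\,\E\{(u+k\sqrt q)A\}=B(q).
\]

\smallskip\noindent
(iii) The function $B$ is continuous and positive on $[0,1)$. For $0<q<1$ put
$r=\sqrt{q/(1-q)}$ and $z=u+k/\sqrt q$. Then
\[
B(q)/q=\E\big(A(rz)/r\big)^2 .
\]
The positive quantity $A(rz)/r$ increases with $z$. It strictly decreases with
$r$, because $xA'(x)\le x_+<A(x)$. Hence $B(q)/q$ is strictly decreasing. It
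tends to $\infty$ as $q\to0$. By (i) it tends to $\E(u+k)_+^2=1/\alpha_c$ as
$q\to1$. This proves the first assertion.

Since $w'(q)=(u+k\sqrt q)/(2\sigma^3\sqrt q)$, identity (\ref{ibp}) gives
$\Psi'(q)=-B(q)/(2\sigma^4)$. The derivative of the bracket in (\ref{F}) is
therefore $(q-\alpha B(q))/(2\sigma^4)$, and for $\alpha<\alpha_c$ the minimum
is attained at $q_*(\alpha)$. For $0\le s<s'<\alpha_c$, minimality gives
\[
\Psi(q_*(s'))\le\frac{\F(s')-\F(s)}{s'-s}\le\Psi(q_*(s)).
\]
So $\F'=\Psi\circ q_*$, and the integral formula follows from $\F(0)=0$.

\smallskip\noindent
(iv) We have $H(x)\le e^{-x_+^2/2}$ and $w(q)\ge r(u+k)$. Hence
$\Psi(q)\le-r^2/(2\alpha_c)$, and for every $q\in(0,1)$
\[
\F(\alpha)\le\Big(1-\frac\alpha{\alpha_c}\Big)\frac q{2(1-q)}
+\frac12\log(1-q).
\]
For $\alpha\ge\alpha_c$, let $q\to1$. For the remaining assertion, let
$\alpha\uparrow\alpha_c$ and then $q\to1$.
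\end{proof}

\begin{thebibliography}{99}

\bibitem{CCM} F. Camilli, P. Contucci, E. Mingione: The replica-symmetric
formula for the Shcherbina--Tirozzi model. arXiv:2612.04291 (2026)

\bibitem{CE} A. Y. Chen, A. El Alaoui: How abundant are good interpolators?
arXiv:2606.06469 (2026)

\bibitem{CM} H.-B. Chen, J.-C. Mourrat: On Hamilton--Jacobi equations and
perceptron models. arXiv:2611.20870 (2026)

\bibitem{G} E. Gardner: The space of interactions in neural network models.
J. Phys. A \textbf{21}, 257--270 (1988)

\bibitem{Led} M. Ledoux: \emph{The Concentration of Measure Phenomenon}.
American Mathematical Society, 2001

\bibitem{Mau} B. Maurey: Some deviation inequalities. Geom. Funct. Anal.
\textbf{1}, 188--197 (1991)

\bibitem{Mez} M. M\'ezard: The space of interactions in neural networks:
Gardner's computation with the cavity method. J. Phys. A \textbf{22},
2181--2190 (1989)

\bibitem{OAI} OpenAI: The free energy of the spherical random perceptron.
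Preprint, September 2026, \texttt{github.com/openai/math}

\bibitem{ST} M. Shcherbina, B. Tirozzi: Rigorous solution of the Gardner
problem. Commun. Math. Phys. \textbf{234}, 383--422 (2003). Numbering follows
the arXiv version of December 2001.

\bibitem{Sto} M. Stojnic: Another look at the Gardner problem. arXiv preprint
(2013)

\bibitem{Tal95} M. Talagrand: Concentration of measure and isoperimetric
inequalities in product spaces. Publ. Math. IH\'ES \textbf{81}, 73--205 (1995)

\bibitem{Tal} M. Talagrand: \emph{Mean Field Models for Spin Glasses}, Volumes
I and II. Springer, 2011

\end{thebibliography}
\end{document}
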